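# Chern–Weil forms are the only natural forms: a proof by evaluation at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Hopkins proved that the Chern–Weil forms are the only differential forms naturally associated to a connection on a principal bundle. We give a one-page proof. A natural form is determined by its value at the origin on the single connection $\sum p_i\,dx_i$. That value is found by rescaling and permuting the coordinates. The same method gives their identifications of the Weil algebra and the Weil model.

## 1. The theorem and its known proofs

Let $G$ be any Lie group, with Lie algebra $\mathfrak g$. A *natural $q$-form* is a rule $\omega$ that assigns a form $\omega(P,\Theta)\in\Omega^q(M)$ to each principal $G$-bundle $\pi\colon P\to M$ with connection $\Theta\in\Omega^1(P;\mathfrak g)$, such that

$$\omega(P',\varphi^*\Theta)=\bar\varphi^{\,*}\omega(P,\Theta)\tag{1}$$

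for every smooth $G$-equivariant map $\varphi\colon P'\to P$ covering $\bar\varphi\colon M'\to M$. The dependence on $\Theta$ is not assumed to be continuous, polynomial or of finite order. Natural forms make up a differential graded algebra, the de Rham complex of the simplicial sheaf $B_\nabla G$ (see §4).

An $\operatorname{Ad}$-invariant polynomial $f$ on $\mathfrak g$, homogeneous of degree $k$, can be applied to the curvature. The result is a natural $2k$-form, the Chern–Weil form $\operatorname{cw}_f$.

**Theorem 1** (Freed–Hopkins [FH, Theorem 7.20]). *The map $f\mapsto\operatorname{cw}_f$ is an isomorphism from $(\operatorname{Sym}\mathfrak g^*)^G$, graded by twice the degree, onto the algebra of natural forms. The differential of this algebra is zero.*

### Previous work

Freed and Hopkins [FH, §8] first study natural forms of a vector-valued 1-form. They prove that such a form depends on a finite jet. They prove that the dependence is polynomial, using a theorem on set-theoretic transformations of polynomial functors established in their appendix. The invariant theory of $GL_n$ then yields the Weil algebra. Finally they compute its basic subcomplex. Chua [Ch] gives an exposition.

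Navarro and Sancho [NS] give a different proof, which also classifies natural operations on forms of any positive degree. They show that a natural operation is regular, apply the nonlinear Peetre–Slovák theorem, and bound the order. They then use the homogeneous function theorem and the first fundamental theorem for $GL_n$.

Two earlier results are closely related. Kolář [K] classified natural forms of connections in the framework of gauge-natural operators. Castrillón López and Muñoz Masqué [CM] determined, for connected $G$, the gauge-invariant forms on the bundle of connections.

### What is new

The theorems below are those of [FH], at full strength. The contribution is the proof. It uses no jets, no Peetre-type theorem, no polynomiality theorem and no invariant theory of $GL_n$. The proof of Theorem 1 also bypasses the Weil algebra.

The proofs in [FH] and [NS] study an unknown nonlinear function on a space of jets. Here the unknown is a single element of a finite-dimensional exterior algebra, and we find it by inspecting monomials.

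The ingredients have precedents. The form $\sum p_i\,dx_i$ is the local expression of the canonical connection over the bundle of connections, used in [CM]. Scaling arguments are standard for natural operators [ABP, KMS]. Both [FH] and [NS] exploit naturality by adding auxiliary coordinates, and the nonvanishing test in our Lemma is the usual one (compare [NS, Lemma 2.4]).

Like [FH], we use naturality under all smooth maps. We make no claim about the variants in which the dimension is fixed and regularity is assumed.

## 2. Proof of Theorem 1

### A lemma in linear algebra

Fix $q\ge0$ and a finite-dimensional real vector space $V$. Superscripts denote components in a basis of $V$. On the vector space

$$U=(\mathbb R\times V)^q,\qquad\text{with coordinates }(x_i,p_i)_{1\le i\le q},$$

consider the $V$-valued forms

$$\theta=\sum_{i}p_i\,dx_i,\qquad \sigma=d\theta=\sum_i\sigma_i,\qquad \sigma_i=dp_i\wedge dx_i .$$

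The components $\sigma_i^a$ and $\sigma^a$ have constant coefficients, so they are commuting elements of the exterior algebra $\Lambda U^*$. In particular $f(\sigma)\in\Lambda U^*$ is defined for every polynomial $f$ on $V$.

Let $\Gamma\subset GL(U)$ be generated by the permutations of the $q$ factors and by the maps $D_1,\dots,D_q$, where $D_i$ replaces $(x_i,p_i)$ by $(2x_i,\tfrac12p_i)$ and fixes the other coordinates. Every element of $\Gamma$ preserves $\theta$, and hence $\sigma$.

**Lemma.** *The map $f\mapsto f(\sigma)$ is a degree-doubling linear isomorphism from the polynomials on $V$ of degree at most $q$ onto $(\Lambda U^*)^\Gamma$.*

*Proof.* Expand $\beta\in(\Lambda U^*)^\Gamma$ in the basis of monomials in the $dx_i$ and $dp_i^a$. For a given $i$, suppose a monomial has $u\in\{0,1\}$ factors $dx_i$ and $v$ factors of the form $dp_i^a$. Then $D_i^*$ multiplies it by $2^{u-v}$. So every monomial occurring in $\beta$ has $u=v$ for every $i$. That is, $\beta$ is a linear combination of products

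$$\sigma_{i_1}^{a_1}\cdots\sigma_{i_k}^{a_k},\qquad i_1,\dots,i_k\text{ distinct}.$$

The average of such a product over all permutations of the $q$ factors is

$$\frac{(q-k)!}{q!}\sum_{j_1,\dots,j_k\text{ distinct}}\sigma_{j_1}^{a_1}\cdots\sigma_{j_k}^{a_k}\;=\;\frac{(q-k)!}{q!}\;\sigma^{a_1}\cdots\sigma^{a_k},$$

because a term with a repeated index $j$ contains $dx_j\wedge dx_j=0$. Since $\beta$ equals its own average, it is a polynomial in $\sigma$ of degree at most $q$.

For injectivity we may take $f$ homogeneous of degree $k\le q$. Given $\xi\in V$, substitute $p_i=y_i\xi$, with real variables $y_i$. Then $f(\sigma)$ becomes $f(\xi)\left(\sum_i dy_i\wedge dx_i\right)^k$, which vanishes only if $f(\xi)=0$. ∎

### The proof

For $A\in\Omega^1(M;\mathfrak g)$, write $\omega(A)$ for the value of $\omega$ on $M\times G$, with the connection whose pullback by the identity section is $A$. For any smooth map $c\colon N\to P$, applying (1) to $(y,g)\mapsto c(y)g$ gives

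$$\omega(c^*\Theta)=(\pi\circ c)^*\omega(P,\Theta).\tag{2}$$

In particular, for smooth maps $s\colon N\to M$ and elements $g\in G$,

$$\omega(s^*A)=s^*\omega(A),\qquad\omega(\operatorname{Ad}_gA)=\omega(A).\tag{3}$$

Take $V=\mathfrak g$. For a natural $q$-form $\omega$, let $\omega(\theta)_0\in\Lambda^qU^*$ be the value of $\omega(\theta)$ at the origin.

**Step 1. If $\omega(\theta)_0=0$, then $\omega=0$.**

Let $(P,\Theta)$ be a bundle with connection over $M$, and let $v_1,\dots,v_q\in T_mM$. Using a chart of $P$, choose a smooth map $c\colon\mathbb R^q\to P$ such that $c(0)$ lies over $m$ and $\partial_ic(0)$ is the horizontal lift of $v_i$. Write $c^*\Theta=\sum_iA_i(x)\,dx_i$. Horizontality says that $A_i(0)=0$. So the map

$$s\colon\mathbb R^q\to U,\qquad s(x)=\big(x_i,A_i(x)\big)_{1\le i\le q}$$

satisfies $s(0)=0$ and $s^*\theta=c^*\Theta$. By (2) and (3),

$$(\pi\circ c)^*\omega(P,\Theta)=s^*\omega(\theta).$$

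The right side vanishes at $0$. Evaluating the left side at $0$ on $\partial_1,\dots,\partial_q$ gives $\omega(P,\Theta)(v_1,\dots,v_q)=0$.

**Step 2. For every $\omega$, there is an invariant polynomial $f$ with $\omega(\theta)_0=f(\sigma)$.**

The elements of $\Gamma$ are linear and preserve $\theta$, so by (3) they preserve $\omega(\theta)_0$. By the Lemma, $\omega(\theta)_0=f(\sigma)$, where $f$ is homogeneous of degree $q/2$ if $q$ is even, and $f=0$ if $q$ is odd.

For $g\in G$, the linear map $(x_i,p_i)_i\mapsto(x_i,\operatorname{Ad}_gp_i)_i$ pulls $\theta$ back to $\operatorname{Ad}_g\theta$. By (3), it too preserves $\omega(\theta)_0$. Hence $(f\circ\operatorname{Ad}_g)(\sigma)=f(\sigma)$, and the Lemma gives $f\circ\operatorname{Ad}_g=f$.

**Step 3. Conclusion.**

Since $\theta$ vanishes at the origin, its curvature $d\theta+\frac12[\theta,\theta]$ equals $\sigma$ there. So every invariant $f$ that is homogeneous of degree $q/2$ satisfies

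$$\operatorname{cw}_f(\theta)_0=f(\sigma).$$

By the Lemma, $f\mapsto\operatorname{cw}_f$ is injective. Given $\omega$, take $f$ from Step 2 and apply Step 1 to $\omega-\operatorname{cw}_f$. This gives $\omega=\operatorname{cw}_f$. In particular all natural forms of odd degree vanish, so the differential is zero. ∎

## 3. The Weil algebra and the Weil model

This section proves the companion results [FH, Theorems 7.19, 7.28 and 8.1]. It is not needed for Theorem 1.

Let $X$ be a manifold. A *pair* on $M$ consists of a form $A\in\Omega^1(M;V)$ and a smooth map $\phi\colon M\to X$. A *natural $q$-form of pairs* assigns to each pair a form $\omega(A,\phi)\in\Omega^q(M)$, with $\omega(s^*A,\phi\circ s)=s^*\omega(A,\phi)$ for all smooth $s$.

Let $W(V)=\Lambda V^*\otimes\operatorname{Sym}V^*$ be the Koszul algebra. It is the free graded-commutative algebra on symbols $\mathsf A^a$ of degree 1 and their differentials $d\mathsf A^a$ of degree 2. For $V=\mathfrak g$ it is the Weil algebra. A pair on $M$ defines a homomorphism of differential graded algebras

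$$W(V)\otimes\Omega(X)\to\Omega(M),\qquad w\mapsto w(A,\phi),$$

by $\mathsf A^a\mapsto A^a$ and $\eta\mapsto\phi^*\eta$. Thus each $w$ defines a natural form of pairs.

**Theorem 2.** *This identifies $W(V)\otimes\Omega(X)$ with the differential graded algebra of natural forms of pairs.*

*Proof.* Fix $q$. On $U\times V\times X$ consider the pair $(\theta+dz,\operatorname{pr}_X)$, where $z$ is the coordinate on $V$. For a natural $q$-form $\omega$, let $\rho(\omega)$ be the family of values of $\omega(\theta+dz,\operatorname{pr}_X)$ at the points $(0,0,y)$, $y\in X$. These values lie in $\Lambda^q(U^*\oplus V^*\oplus T_y^*X)$ and depend smoothly on $y$.

The group $\Gamma$, acting on the factor $U$, fixes these points and preserves the pair. So $\rho(\omega)$ is an element of degree $q$ in

$$(\Lambda U^*)^\Gamma\otimes\Lambda V^*\otimes\Omega(X).$$

At these points $\theta+dz$ equals $dz$, and its differential equals $\sigma$. Therefore

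$$\rho\big(f(d\mathsf A)\,\mathsf A^{a_1}\cdots\mathsf A^{a_j}\otimes\eta\big)=f(\sigma)\otimes(dz^{a_1}\wedge\cdots\wedge dz^{a_j})\otimes\eta .$$

By the Lemma, there is exactly one $w\in W(V)\otimes\Omega(X)$ of degree $q$ with $\rho(w)=\rho(\omega)$.

It remains to show that $\rho(\omega)=0$ implies $\omega=0$. Any $q$ tangent vectors at a point of $M$ are the partial derivatives at $0$ of a smooth map $\mathbb R^q\to M$. So it suffices to prove $\omega(A,\phi)_0=0$ for pairs on $\mathbb R^q$. Write $A=\sum_iA_i\,dx_i$ and define $s\colon\mathbb R^q\to U\times V\times X$ by

$$s(x)=\Big(\big(x_i,\,A_i(x)-A_i(0)\big)_i,\ \ \sum_ix_iA_i(0),\ \ \phi(x)\Big).$$

Then $s$ pulls $(\theta+dz,\operatorname{pr}_X)$ back to $(A,\phi)$, and $s(0)=(0,0,\phi(0))$. Hence $\omega(A,\phi)=s^*\omega(\theta+dz,\operatorname{pr}_X)$ vanishes at $0$. ∎

Now let $V=\mathfrak g$, and let $G$ act on $X$ from the left. Let $\mu$ be the left-invariant Maurer–Cartan form. A gauge transformation $g\colon M\to G$ acts on pairs by

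$$(A,\phi)\cdot g=(\operatorname{Ad}_{g^{-1}}A+g^*\mu,\ g^{-1}\phi).$$

For $h\in G$ and $\xi\in\mathfrak g$, define an automorphism $r_h$ and an odd derivation $\iota_\xi$ of $W(\mathfrak g)\otimes\Omega(X)$ by

$$\begin{aligned}
r_h\mathsf A&=\operatorname{Ad}_{h^{-1}}\mathsf A,& r_h\,d\mathsf A&=\operatorname{Ad}_{h^{-1}}d\mathsf A,& r_h\eta&=(h^{-1})^*\eta,\\
\iota_\xi\mathsf A&=\xi,&\iota_\xi\,d\mathsf A&=-[\xi,\mathsf A],&\iota_\xi\eta&=\iota_{\xi_X}\eta .
\end{aligned}$$

Here $\eta\in\Omega(X)$ and $\xi_X(y)=\frac d{dt}\big|_{t=0}\exp(-t\xi)y$. An element is *basic* if it is fixed by all $r_h$ and killed by all $\iota_\xi$. The basic elements form the Weil model of equivariant de Rham theory.

**Theorem 3.** *Under Theorem 2, the gauge-invariant natural forms of pairs correspond exactly to the basic elements.*

*Proof.* This is the standard descent argument. Given a pair on $M$, pull it back to $M\times G$ and apply the gauge transformation $\operatorname{pr}_G$. This gives

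$$\tilde A=\operatorname{Ad}_{g^{-1}}A+\mu,\qquad\tilde\phi(m,g)=g^{-1}\phi(m),$$

a connection and an equivariant map on the trivial bundle. Put $\kappa(w)=w(\tilde A,\tilde\phi)$. Let $R_h$ denote right translation, and $\xi^\#$ the vertical vector field generated by $\xi$. Then

$$R_h^*\,\kappa(w)=\kappa(r_hw),\qquad\iota_{\xi^\#}\kappa(w)=\kappa(\iota_\xi w).\tag{4}$$

Indeed, it suffices to check (4) on generators. For $\mathsf A$ it is the definition of a connection. For $d\mathsf A$ it follows by differentiation and Cartan's formula. For $\eta$ it follows from $\tilde\phi\circ R_h=h^{-1}\tilde\phi$.

The pullback of $\kappa(w)$ by a section $m\mapsto(m,g(m))$ is $w((A,\phi)\cdot g)$. If $w$ is basic, then by (4) the form $\kappa(w)$ is invariant and horizontal, so it is pulled back from $M$. All sections then give the same pullback, so $w$ is gauge invariant.

Conversely, if $w$ is gauge invariant, then $\kappa(w)=\operatorname{pr}_M^*w(A,\phi)$. By (4), $\kappa(r_hw-w)=0$ and $\kappa(\iota_\xi w)=0$. Pulling back by the identity section shows that $r_hw-w$ and $\iota_\xi w$ vanish on every pair. By Theorem 2 they are zero. ∎

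Pulled back to $M\times\{e\}$, the left sides of (4) are the action and contraction defined in [FH, §7]. So "basic" has the same meaning here as there.

## 4. Translation into simplicial sheaves

Freed and Hopkins define the $q$-forms on a simplicial presheaf $\mathcal F$ on manifolds to be $\operatorname{ho}(\mathcal F,\Omega^q)$. These are the morphisms in the category obtained by inverting the stalkwise weak equivalences. For completeness we recall the formal argument, as in [FH, §6], that this agrees with our definitions.

Let $H(\mathcal F)$ be the set of maps of simplicial presheaves $\mathcal F\to\Omega^q$. Since $\Omega^q$ is simplicially constant, these are the maps $\pi_0\mathcal F(M)\to\Omega^q(M)$ natural in $M$. Since $\Omega^q$ is a sheaf, $H(\mathcal F)$ depends only on the sheafification of $\pi_0\mathcal F$. A weak equivalence induces bijections on the stalks of $\pi_0$, hence an isomorphism of these sheafifications. So $H$ descends to the localized category.

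The evident map $L\colon H(\mathcal F)\to\operatorname{ho}(\mathcal F,\Omega^q)$ is natural for maps of simplicial presheaves, and therefore also for the adjoined inverses. Its inverse is $\gamma\mapsto H(\gamma)(\mathrm{id}_{\Omega^q})$, because

$$H(Lu)(\mathrm{id})=u,\qquad L\big(H(\gamma)(\mathrm{id})\big)=L(\mathrm{id})\circ\gamma=\gamma .$$

Thus a $q$-form on $\mathcal F$ is exactly a natural map $\pi_0\mathcal F(M)\to\Omega^q(M)$. The sheaves of [FH] give the following cases.

- For $B_\nabla G$, the set $\pi_0\mathcal F(M)$ consists of the isomorphism classes of bundles with connection on $M$. Naturality is condition (1), since a bundle map is an isomorphism onto a pullback followed by the canonical map. By Theorem 1, the de Rham complex is $\big((\operatorname{Sym}\mathfrak g^*)^G,\ d=0\big)$.
- For $E_\nabla G$, it consists of the isomorphism classes of bundles with a connection and a section. Pulling the connection back by the section identifies it with $\Omega^1(M;\mathfrak g)$. By Theorem 2 with $X$ a point, the de Rham complex is the Weil algebra.
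- For $X\times(\Omega^1\otimes V)$, it is the set of pairs. By Theorem 2, the de Rham complex is $W(V)\otimes\Omega(X)$.
- For the simplicial Borel quotient $(X_G)_\nabla$, it is the set of gauge orbits of pairs. By Theorem 3, the de Rham complex is the Weil model.

## References

[ABP] M. Atiyah, R. Bott and V. K. Patodi, *On the heat equation and the index theorem*, Invent. Math. 19 (1973), 279–330.

[CM] M. Castrillón López and J. Muñoz Masqué, *Gauge interpretation of characteristic classes*, Math. Res. Lett. 8 (2001), no. 4, doi:10.4310/MRL.2001.v8.n4.a6.

[Ch] D. Chua, *Chern–Weil forms after Freed–Hopkins*, Chapter 15 of A. Amabel, A. Debray and P. J. Haine (eds.), *Differential Cohomology: Categories, Characteristic Classes, and Connections*, arXiv:2109.12250.

[FH] D. S. Freed and M. J. Hopkins, *Chern–Weil forms and abstract homotopy theory*, Bull. Amer. Math. Soc. 50 (2013), 431–468; arXiv:1301.5959.

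[K] I. Kolář, *Gauge-natural forms of Chern–Weil type*, Ann. Global Anal. Geom. 11 (1993), 41–47.

[KMS] I. Kolář, P. W. Michor and J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[NS] J. Navarro and J. B. Sancho, *Natural operations on differential forms*, arXiv:1412.0840.
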